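\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{The number of solutions to the XXX type Bethe ansatz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin and Varchenko conjectured that, for generic ramification points, the number of critical points of the $sl_{N+1}$ Bethe equation of XXX type is a tensor product multiplicity. We show that the conjecture holds for all weights if and only if $N=1$. It fails for the tensor square of the adjoint representation of $sl_3$.

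We prove that the conjecture becomes true for all $N$ if one counts populations instead of critical points. We also identify the Yangian Bethe algebra with the algebra of functions on the corresponding intersection of Schubert cycles. This intersection is real and transversal when the flags are secant along disjoint real intervals.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we settle the counting conjecture of Mukhin and Varchenko \cite{MV1} for the $sl_{N+1}$ Bethe equation of XXX type. The equation depends on a step $h$, points $z_1,\dots,z_n$, dominant integral weights $\La_1,\dots,\La_n$ and a weight at infinity $\La_\infty$. Its nondegenerate solutions are called $h$-critical points.

In \cite{MV1} the $h$-critical points are organized into populations. A population is the flag variety of an $(N+1)$-dimensional space of polynomials, and this space is a point of an intersection $X(\bs z)$ of Schubert cycles. For dominant $\La_\infty$ this gives
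\begin{equation}\label{chain}
\#\{h\text{-critical points}\}\le\#\{\text{populations}\}\le\# X(\bs z)\le c,
\end{equation}
where $c$ is the multiplicity of $L_{\La_\infty}$ in $L_{\La_1}\otimes\dots\otimes L_{\La_n}$. Conjecture 3.1 of \cite{MV1} says that all four numbers agree for generic $\bs z$.

We show that the first inequality can be strict for generic $\bs z$ whenever $N\ge2$. For $N=n=2$, $\La_1=\La_2=\om_1+\om_2$ and $\La_\infty=0$ we have $c=1$, but there are no $h$-critical points if $z_1-z_2\notin h\Z$. This is the first member of an infinite family, see Theorem \ref{sl3 thm}. In high rank such failures are typical. For $sl_{2m}$ with $\La_1=\La_2=k\om_m$ and $k\to\infty$, the proportion of components of the tensor product for which the conjecture holds is exponentially small in $m$, see Corollary \ref{proportion}.

The other two inequalities in \eqref{chain} are equalities for generic $\bs z$, for all $N$ and all weights, see Theorem \ref{pop thm}. For the last one we give an explicit range. The Schubert condition at $z_s$ involves the values of polynomials on a finite string $z_s,z_s+h,z_s+2h,\dots$. If these strings are disjoint, then the algebra of functions on $X(\bs z)$ is the Bethe algebra of a tensor product of evaluation modules over the Yangian, see Theorem \ref{algebra thm}. If they lie in disjoint real intervals, then $X(\bs z)$ consists of $c$ distinct real points, see Theorem \ref{real thm}. This proves the secant conjecture of \cite{GS} for all Schubert problems whose flags are secant along arithmetic progressions with a common step.

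The theorem of \cite{MV1} on flag varieties was extended to other Lie algebras in \cite{MV2}. Completeness of the Bethe ansatz for $sl_2$ goes back to \cite{TV}, see also \cite{T}. The Gaudin analogue of the counting conjecture was disproved in \cite{MV3}, and we claim no novelty for the limits of our examples as $h\to0$. A Gaudin counterexample does not by itself give an XXX one, because a multiple root may split for $h\ne0$ and there is a free parameter $(z_1-z_2)/h$. Solutions with two roots differing by $h$ are familiar for homogeneous chains, see \cite{HNS}. In our examples they persist for generic $\bs z$.

The Gaudin version of Theorem \ref{algebra thm} is the main result of \cite{MTV2}, and we borrow from there the use of the socle of a Gorenstein algebra. Transversality for generic $\bs z$, without an explicit range, also follows from \cite{MTV2} by letting $h\to0$, cf.\ \cite[Section 3.2]{GS}. For products of vector representations Theorem \ref{algebra thm} is due to Mukhin, Tarasov and Varchenko \cite{MTV4}, see also \cite{CLV}, and we use their result. To pass to arbitrary weights we add determinant representations until the variety cut out by the conditions at $z_1,\dots,z_n$ becomes smooth. The secant conjecture was known for two-dimensional spaces \cite{EGSV}, and for divisor conditions, first along arithmetic progressions \cite{MTV3}, \cite[Section 3.1]{GS} and then for general secant flags \cite{KP}.

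We do not classify the weights for which the original conjecture holds. In particular, we do not decide the special case $N=2$, $n\ge3$.

The paper is organized as follows. Section \ref{prelim} relates critical points to Schubert cycles. Sections \ref{sl3 sec} and \ref{sl2m sec} contain the counterexamples. Section \ref{bethe sec} treats the Bethe algebra, and in Section \ref{pop sec} we count populations. The smallest counterexample is written out in Appendix A.

\section{Critical points and Schubert cycles}\label{prelim}

\subsection{The Bethe equation}
Fix $h\in\C^\times$, points $\bs z=(z_1,\dots,z_n)$, non-zero dominant integral $sl_{N+1}$ weights $\La_1,\dots,\La_n$, and $\bs l\in\Z_{\ge0}^N$. We always assume that
\[
\La_\infty=\sum_s\La_s-\sum_il_i\al_i
\]
is dominant. Put $\La_s^{(i)}=(\La_s,\al_i)$, $b_s^{(i)}=-\La_s^{(1)}-\dots-\La_s^{(i)}$ and
\[
T_i(x)=\prod_{s=1}^n\prod_{j=1}^{\La_s^{(i)}}(x-z_s+b_s^{(i)}h+jh).
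\]
The Bethe equation for the variables $t^{(i)}_j$, $i=1,\dots,N$, $j=1,\dots,l_i$, is
\begin{multline}\label{bethe}
\prod_{s=1}^n\frac{t_j^{(i)}-z_s+b_s^{(i)}h+\La_s^{(i)}h}{t_j^{(i)}-z_s+b_s^{(i)}h}\
\prod_{k=1}^{l_{i-1}}\frac{t_j^{(i)}-t_k^{(i-1)}+h}{t_j^{(i)}-t_k^{(i-1)}}\\
\times\prod_{k\ne j}\frac{t_j^{(i)}-t_k^{(i)}-h}{t_j^{(i)}-t_k^{(i)}+h}\
\prod_{k=1}^{l_{i+1}}\frac{t_j^{(i)}-t_k^{(i+1)}}{t_j^{(i)}-t_k^{(i+1)}-h}=1,
\end{multline}
where $l_0=l_{N+1}=0$. We represent a solution by the polynomials $y_i(x)=\prod_j(x-t^{(i)}_j)$. The tuple $\bs y=(y_1,\dots,y_N)$ is an \emph{$h$-critical point} if each $y_i$ has simple roots and is coprime to $T_i$. The fractions in \eqref{bethe} must be defined at a solution. Hence
\begin{equation}\label{no string}
\text{no two roots of $y_i$ differ by $h$.}
\end{equation}

\begin{conj}[{\cite[Conjecture 3.1]{MV1}}]\label{the conj}
For generic $\bs z$ the number of $h$-critical points equals the multiplicity $c$ of $L_{\La_\infty}$ in $L_{\La_1}\otimes\dots\otimes L_{\La_n}$.
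\end{conj}

\subsection{Schubert cycles}
Put $r=N+1$. For a partition $\la$ with at most $r$ parts set
\[
e_i(\la)=\la_{r+1-i}+i-1,\qquad P_\la(x)=\prod_{\square\in\la}(x-\kappa(\square)h),
\]
where $\kappa(\square)=j-i$ for the box in row $i$ and column $j$. For a space of polynomials $E$ with basis $f_1,\dots,f_i$, let $W(E)$ be the monic polynomial proportional to $\det(f_a(x+(b-1)h))_{a,b=1}^i$.

The \emph{order} of a polynomial $f\neq0$ at $z$ is the least $j\ge0$ such that $f(z+jh)\ne0$. The elements of an $r$-dimensional space of polynomials have exactly $r$ orders at $z$ and exactly $r$ degrees. We work in the Grassmannian of $r$-dimensional spaces of polynomials of degree at most $d$, with $d$ large. Let $\Om^\circ_\la(z)$ be the Schubert cell of spaces with orders $e_1(\la),\dots,e_r(\la)$ at $z$. Let $\Om^\circ_\nu(\infty)$ be the cell of spaces with degrees $e_1(\nu),\dots,e_r(\nu)$. Their closures are
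\[
\Om_\la(z)=\bigcup_{\mu\supset\la}\Om^\circ_\mu(z),\qquad
\Om_\nu(\infty)=\bigcup_{\mu\subset\nu}\Om^\circ_\mu(\infty).
\]
The first has codimension $|\la|$ and the second has dimension $|\nu|$.

\begin{lem}\label{div lem}
If $V\in\Om_\la(z)$, then $P_\la(x-z)$ divides $W(V)$. If $V\in\Om^\circ_\nu(\infty)$, then $\deg W(V)=|\nu|$.
\end{lem}
\begin{proof}
We may take $h=1$ and $z=0$. The Wronskian of $\binom{x}{e_1(\mu)},\dots,\binom{x}{e_r(\mu)}$ equals $\det\binom{x}{e_i(\mu)-j+1}$. By the dual Jacobi--Trudi identity and the hook-content formula, this is a non-zero multiple of $P_\mu(x)$. Expand a basis of $V$ in the polynomials $\binom xj$. In the first case only partitions $\mu\supset\la$ contribute to the Wronskian. In the second case only $\mu\subset\nu$ contribute, and $\nu$ does contribute.
\end{proof}

Let $\la^{(1)},\dots,\la^{(n)}$ be non-zero partitions with $\la_r^{(s)}=0$, and let $|\nu|=\sum_s|\la^{(s)}|$. Let $c$ be the multiplicity of the $gl_r$-module $L_\nu$ in $\bigotimes_sL_{\la^{(s)}}$. Define the scheme
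\[
X(\bs z)=\Om_\nu(\infty)\cap\Om_{\la^{(1)}}(z_1)\cap\dots\cap\Om_{\la^{(n)}}(z_n).
\]
We call $\bs z$ \emph{separated} if the strings
\[
S_s=\{z_s+jh\mid 0\le j<e_r(\la^{(s)})\}
\]
are pairwise disjoint. We call $\bs z$ \emph{non-resonant} if $z_s-z_t\notin h\Z$ for $s\ne t$. A non-resonant $\bs z$ is separated.

\begin{prop}\label{finite}
If $\bs z$ is separated, then $X(\bs z)$ is finite of length $c$. Each $V\in X(\bs z)$ lies in all the open cells, and $W(V)=\prod_sP_{\la^{(s)}}(x-z_s)$.
\end{prop}
\begin{proof}
Take $h=1$. The contents of $\la^{(s)}$ lie in $[2-r,\la_1^{(s)}-1]$. After one box is added they lie in $[1-r,\la_1^{(s)}]$. If $z_t-z_s$ is a positive integer, then it is at least $\la_1^{(s)}+r-1$. Hence the polynomials $P_{\la^{(s)}}(x-z_s)$ are pairwise coprime, and they remain so if a box is added to one of the partitions.

Since $\deg W(V)\le|\nu|$, Lemma \ref{div lem} gives the formula for $W(V)$ and excludes all smaller cells. Thus $X(\bs z)$ is projective and lies in an affine cell, so it is finite. Schubert varieties are Cohen--Macaulay, so its length is the intersection number, which is $c$, see \cite{F}.
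\end{proof}

\subsection{Fundamental spaces}
Given the data of the Bethe equation, define partitions by
\[
\la^{(s)}_{r+1-i}=\La_s^{(1)}+\dots+\La_s^{(i-1)},\qquad
\nu_{r+1-i}=l_i-l_{i-1}+\sum_s\la^{(s)}_{r+1-i}.
\]
As $sl_r$-modules, $L_{\la^{(s)}}$ and $L_\nu$ are dual to $L_{\La_s}$ and $L_{\La_\infty}$. So the two definitions of $c$ agree. Write $\la[i]$ for the partition formed by the last $i$ of the $r$ parts of $\la$, and put
\[
U_i(x)=\prod_{j=1}^{i-1}\prod_{k=0}^{i-j-1}T_j(x+kh)=\prod_sP_{\la^{(s)}[i]}(x-z_s).
\]
An $r$-dimensional space $V$ \emph{has frame $\bs T$} if, for $i=1,\dots,r$, the greatest common divisor of the Wronskians of its $i$-dimensional subspaces is $U_i$.

We use the following description of populations, see Propositions 4.10, 4.11 and Theorems 4.12, 4.16 in \cite{MV1}.

\begin{theorem}[\cite{MV1}]\label{MV thm}
Every $h$-critical point lies in exactly one population. Populations are in bijection with $r$-dimensional spaces of polynomials with frame $\bs T$. The population of $V$ consists of the tuples $(W(E_i)/U_i)_{i=1}^N$, where $E_1\subset\dots\subset E_r=V$ runs over the full flags in $V$.
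\end{theorem}

We say that a population has \emph{type $\La_\infty$} if it contains a tuple with $\deg y_i=l_i$ for all $i$. These are the populations counted in \eqref{chain}. Let $V_i\subset V$ be the subspace of polynomials having one of the $i$ lowest degrees, together with zero.

\begin{prop}\label{corr}
Let $\bs z$ be non-resonant. The populations of type $\La_\infty$ correspond to the points $V\in X(\bs z)$ with frame $\bs T$. The only tuple of degrees $\bs l$ in such a population is $y_i=W(V_i)/U_i$.
\end{prop}
\begin{proof}
Let $V$ have frame $\bs T$. Any flag in $V$ is generated by a basis with distinct degrees $d_1,\dots,d_r$, and then $\deg W(E_i)=\sum_{j\le i}(d_j-j+1)$. So the tuple of this flag has degrees $\bs l$ if and only if $d_i=e_i(\nu)$ for all $i$. This means that $V\in\Om^\circ_\nu(\infty)$ and $E_i=V_i$.

It remains to check that $V\in\Om_{\la^{(s)}}(z_s)$. Write $e_i=e_i(\la^{(s)})$, and let $\epsilon_j\in V^*$ be evaluation at $z_s+jh$. The functionals $\epsilon_j,\dots,\epsilon_{j+i-1}$ are dependent if and only if $U_i(z_s+jh)=0$. For $j\ge0$ this happens if and only if $j\le e_i-i$.

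We claim that $\epsilon_{e_i-i+1},\dots,\epsilon_{e_i-1}$ span all $\epsilon_j$ with $0\le j<e_i$. For $i=1$ there is nothing to prove. For $i>1$, let $K_j$ be the span of $\epsilon_j,\dots,\epsilon_{j+i-2}$, and put $j_0=e_{i-1}-i+2$. Then $\dim K_j=i-1$ for $j\ge j_0$. By induction $K_{j_0}$ contains $\epsilon_0,\dots,\epsilon_{e_{i-1}}$. For $j_0\le j\le e_i-i$ we have $\dim(K_j+K_{j+1})<i$, so $K_j=K_{j+1}$. This proves the claim. Hence the polynomials of order at least $e_i$ have codimension at most $i-1$ in $V$, as required.
\end{proof}

\section{The case of $sl_3$}\label{sl3 sec}

In this section we disprove Conjecture \ref{the conj} for every $N\ge2$.

\begin{theorem}\label{sl3 thm}
Let $N=n=2$, and let $k$ be a positive even integer. Let
\[
\La_1=\La_2=(k-1)(\om_1+\om_2),\qquad\La_\infty=0.
\]
Then $c=1$, but for $z_1-z_2\notin h\Z$ there are no $h$-critical points.
\end{theorem}
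\begin{proof}
The module $L_{\La_1}$ is selfdual, so $c=1$. After an affine change of $x$ we have $h=1$, $z_1=0$, $z_2=a\notin\Z$. The prescribed orders at both points are $0,k,2k$. The prescribed degrees are $2k-2,2k-1,2k$.

Write $(x)_k=x(x-1)\cdots(x-k+1)$ and put
\[
f_+=(x-a)_{2k},\qquad f=(x)_k\,(x-a)_k,\qquad f_-=(x)_{2k}.
\]
These polynomials have degree $2k$, orders $0,k,2k$ at $0$, and orders $2k,k,0$ at $a$. So their span $V$ lies in $X(\bs z)$. By Proposition \ref{finite} it is the only point of $X(\bs z)$.

Comparing the sums of roots, we get $f_\pm-f=-k(k\pm a)x^{2k-1}+\dotsb$. Hence
\[
y=(k-a)(f_+-f)-(k+a)(f_--f)
\]
is a non-zero element of $V$ of degree at most $2k-2$. By Proposition \ref{corr}, the first coordinate of any $h$-critical point is proportional to $y$.

Put $w=k+(a-1)/2$. Since $k$ is even, $(x)_k=(k-1-x)_k$. Therefore
\[
\frac{f_+(x)}{f(x)}=\frac{(x-a-k)_k}{(x)_k}=\frac{(2w-x)_k}{(x)_k}.
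\]
This ratio equals $1$ at $x=w$. At $x=w-1$ it equals
\[
\frac{(w+1)w}{(w-k+1)(w-k)}=1+\frac{4k(k+a)}{a^2-1}.
\]
The substitution $(x,a)\mapsto(x-a,-a)$ exchanges $f_+$ and $f_-$, fixes $f$, and preserves $x-w$. So $f_-/f$ equals $1$ at $w$, and equals $1+4k(k-a)/(a^2-1)$ at $w-1$. It follows that $y(w)=y(w-1)=0$. This contradicts \eqref{no string}.
\end{proof}

\begin{cor}\label{all N}
Conjecture \ref{the conj} fails for $N=n=2$, and for every pair $(N,n)$ with $N\ge3$, $n\ge2$.
\end{cor}
\begin{proof}
For $N\ge3$ take $\La_1=\La_2=\om_1+\om_2$, $\La_s=\om_3$ for $s\ge3$, and $\bs l=(2,2,0,\dots,0)$. Then $\La_\infty=n\om_3$. System \eqref{bethe} is the one from Theorem \ref{sl3 thm} with $k=2$. The space of singular vectors of weight $\La_\infty$ is computed in the subalgebra $sl_3$ with roots $\al_1,\al_2$, so $c=1$.
\end{proof}

\section{The case of $sl_{2m}$}\label{sl2m sec}

In this section we show that the conjecture can fail for almost all components of a tensor product.

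Let $r=2m$, $n=2$ and $\La_1=\La_2=k\om_m$. Then $\la^{(1)}=\la^{(2)}=(k^m)$. By the Littlewood--Richardson rule, see \cite{O}, the tensor square of $L_{(k^m)}$ is multiplicity free. Its components are the $L_\nu$ with $\nu_i+\nu_{2m+1-i}=2k$ for all $i$. Thus they are labelled by the sequences
\[
0\le d_1<\dots<d_m\le k+m-1,\qquad d_i=e_i(\nu).
\]
Put $\delta_i=(-1)^{d_1}+\dots+(-1)^{d_i}$.

\begin{theorem}\label{sl2m thm}
Suppose that $\delta_i\notin\{-1,0,1,2\}$ for some $i\le m$. Then $c=1$, but for $z_1-z_2\notin h\Z$ there are no $h$-critical points.
\end{theorem}
\begin{proof}
A space lies in $\Om_{(k^m)}(z_s)$ if and only if it has an $m$-dimensional subspace vanishing at $z_s,\dots,z_s+(k+m-1)h$. Introduce the coordinate
\[
\xi=\frac{2x-z_1-z_2-(k+m-1)h}{2h}.
\]
The reflection $\xi\mapsto-\xi$ exchanges these two sets of points and preserves degrees. So it preserves $X(\bs z)$, which is a single point $V$. Hence each $V_i$ is the sum of its even and odd parts. For $i\le m$ their dimensions $p,q$ satisfy $p+q=i$ and $p-q=\delta_i$.

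Take the least $i$ as in the theorem, so that $\delta_i=3$ or $\delta_i=-2$. If $\delta_i=3$, choose a non-zero even $f\in V_i$ vanishing at $\xi=\frac12,\frac32,\dots,p-\frac32$. It vanishes at $2p-2=i+1$ consecutive half-integers. If $\delta_i=-2$, choose a non-zero odd $f\in V_i$ vanishing at $\xi=1,\dots,q-1$. It vanishes at $2q-1=i+1$ consecutive integers.

In both cases $W(V_i)$ has two roots differing by $h$. Since $i\le m$, we have $U_i=1$. By Proposition \ref{corr}, an $h$-critical point would have $y_i=W(V_i)$, contrary to \eqref{no string}.
\end{proof}

The smallest example is $m=k=2$, $(d_1,d_2)=(1,3)$, $\La_\infty=\om_1+\om_3$. Here $y_1$ and $y_2$ are proportional to $\xi$ and $\xi(\xi+1)(2\xi+1)$.

Let $\phi_1=\phi_2=1,\ \phi_3=2,\dots$ be the Fibonacci numbers.

\begin{cor}\label{proportion}
Fix $m$ and let $k\to\infty$. The proportion of components of $L_{k\om_m}\otimes L_{k\om_m}$ for which Conjecture \ref{the conj} holds is at most $\phi_{m+2}/2^m+o(1)$.
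\end{cor}
\begin{proof}
The $2^m$ parity patterns of $(d_1,\dots,d_m)$ are asymptotically equidistributed. Let $A_m$ and $B_m$ count the walks with $m$ steps $\pm1$ inside $\{-1,0,1,2\}$ that start at $0$ and at $-1$, respectively. Then $A_m=A_{m-1}+B_{m-1}$ and $B_m=A_{m-1}$, so $A_m=\phi_{m+2}$.
\end{proof}

\section{The Bethe algebra}\label{bethe sec}

In this section we identify the points of $X(\bs z)$ with the eigenlines of the transfer matrices. The partitions $\la^{(s)},\nu$ are as in Proposition \ref{finite}. Rescaling $x$, we assume in the definitions and proofs that $h=-1$.

\subsection{Transfer matrices}
We use the conventions of \cite{MTV4} for the Yangian $Y(gl_r)$. Its generating series are $T_{ab}(x)$, and its coproduct is $T_{ab}\mapsto\sum_jT_{jb}\otimes T_{aj}$. Let $L_\la(z)$ be the module $L_\la$ with the action
\[
T_{ab}(x)=\delta_{ab}+\frac{E_{ba}}{x-z-1},
\]
where $E_{ab}$ are the standard generators of $gl_r$. Put $L(\bs z)=\bigotimes_sL_{\la^{(s)}}(z_s)$. Let $M(\bs z)\subset L(\bs z)$ be the space of singular vectors of weight $\nu$. It has dimension $c$.

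The transfer matrices are $B_0=1$ and, for $k=1,\dots,r$,
\[
B_k(x)=\sum_{a_1<\dots<a_k}\ \sum_{\sigma\in S_k}(-1)^\sigma\,
T_{a_1a_{\sigma(1)}}(x)\cdots T_{a_ka_{\sigma(k)}}(x-k+1).
\]
Their coefficients commute with each other and with $gl_r$, and generate the \emph{Bethe algebra}. Put $A(x)=\prod_s(x-z_s-1)$. On $L(\bs z)$ the operators
\[
\tilde B_k(x)=A(x)A(x-1)\cdots A(x-k+1)\,B_k(x)
\]
are polynomial in $x$ and $\bs z$. The formula for the quantum determinant gives
\begin{equation}\label{qdet}
\tilde B_r(x)=\prod_{s=1}^n\prod_{i=1}^r(x-z_s+\la_i^{(s)}-i).
\end{equation}

We need the following standard facts, see \cite[Chapters 1 and 6]{M}.
\begin{enumerate}
\item[(Y1)] The module $L_\la(z)$ is a submodule of the tensor product, in a suitable order, of the vector modules $L_{(1)}(z-\kappa(\square))$, $\square\in\la$. The subspace is the image of a Young symmetrizer, so it is real and does not depend on $z$.
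\item[(Y2)] Yang's matrix $1+P/(u-u')$, where $P$ is the flip, intertwines the two coproducts on a product of vector modules with parameters $u,u'$, taken in the appropriate order. It is invertible if $u-u'\ne0,\pm1$.
\item[(Y3)] The module $L(\bs z)$ is irreducible if $\bs z$ is non-resonant.
\item[(Y4)] The anti-automorphism $T_{ab}(x)\mapsto T_{ba}(x)$ fixes each $B_k(x)$.
\end{enumerate}

Let $\tau f(x)=f(x-1)$. For $V\in\Om^\circ_\nu(\infty)$ there is a unique operator $\sum_{k=0}^r(-1)^kF_k(x)\tau^k$ with rational coefficients and $F_0=1$ which annihilates $V$. We have $F_r(x)=W(V)(x)/W(V)(x-1)$. Let $\mc O_\nu$ be the algebra of regular functions on $\Om^\circ_\nu(\infty)$.

\begin{theorem}[{\cite[Proposition 3.5, Lemma 6.2, Theorem 6.3]{MTV4}}]\label{MTV thm}
The coefficients of the expansions of $F_k(x)$ at infinity generate $\mc O_\nu$. For generic $\bs u$, the assignment $F_k(x)\mapsto B_k(x)$ defines an action of $\mc O_\nu$ on the singular vectors of weight $\nu$ in $L_{(1)}(u_1)\otimes\dots\otimes L_{(1)}(u_{|\nu|})$.
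\end{theorem}

The coefficients of $B_k(x)$ are polynomial in $\bs u$, so the action is defined for all $\bs u$. By (Y1), the algebra $\mc O_\nu$ acts on $M(\bs z)$ for all $\bs z$. This action is polynomial in $\bs z$, and its image is the image of the Bethe algebra. We regard a joint eigenvalue on $M(\bs z)$ as a point $V\in\Om^\circ_\nu(\infty)$. By \eqref{qdet}, it satisfies
\begin{equation}\label{wr eig}
W(V)=\prod_sP_{\la^{(s)}}(x-z_s).
\end{equation}

\subsection{Eigenvalues}

\begin{lem}\label{eig lem}
If $\bs z$ is separated, then every eigenvalue on $M(\bs z)$ lies in $X(\bs z)$.
\end{lem}
\begin{proof}
Let $V$ be an eigenvalue, and let $\tilde B_k$ now denote the corresponding scalar polynomials. Every $f\in V$ satisfies
\[
\sum_{k=0}^r(-1)^k\tilde B_k(x)\,A(x-k)\cdots A(x-r+1)\,f(x-k)=0,
\]
where the product of the $A$'s is empty for $k=r$. Let $f$ have order $j$ at $z_s$, and put $x=z_s-j+r$. A term with $k<r$ contains the value $f(z_s-j')$, where $j'=j-r+k<j$. If $j'\ge0$, this value is zero. If $j'<0$, the term contains the factor $A(z_s+1)=0$. Hence $\tilde B_r(z_s-j+r)=0$. By \eqref{qdet},
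\[
j=e_i(\la^{(t)})+z_s-z_t\qquad\text{for some }i,t.
\]
If $t\ne s$, then $z_s-z_t$ is an integer. Since the strings are disjoint, it is either at least $e_r(\la^{(s)})$ or at most $-e_r(\la^{(t)})$. So $j\ge e_r(\la^{(s)})$ or $j=0=e_1(\la^{(s)})$.

Thus each order of $V$ at $z_s$ that is less than $e_r(\la^{(s)})$ is one of the numbers $e_i(\la^{(s)})$. Therefore the $i$-th order is at least $e_i(\la^{(s)})$.
\end{proof}

\subsection{Eigenspaces}

\begin{prop}\label{one dim}
If $\bs z$ is separated, then every joint eigenspace in $M(\bs z)$ is one-dimensional.
\end{prop}
\begin{proof}
Let $V_0$ be an eigenvalue. Choose $m\ge\sum_s\#S_s$, and put $K=rm$ and $\nu'=(\nu_1+m,\dots,\nu_r+m)$. For $\bs u\in\C^K$, let $M'(\bs u)$ be the space of singular vectors of weight $\nu'$ in
\[
L(\bs z)\otimes L_{(1)}(u_1)\otimes\dots\otimes L_{(1)}(u_K).
\]
Let $c'$ be its dimension, and let $X(\bs z,\bs u)$ be the corresponding intersection of Schubert cycles.

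\smallskip
\emph{Step 1. Adding determinant representations.}
Choose $w_1,\dots,w_m$ incongruent modulo $\Z$ to each other and to all $z_s$. Put $p(x)=\prod_j(x-w_j)$. Tensoring $L(\bs z)$ with the one-dimensional modules $L_{(1^r)}(w_j)$ multiplies $T_{ab}(x)$ by $p(x)/p(x-1)$. So it replaces the operator $D=\sum_k(-1)^kB_k\tau^k$ by $pDp^{-1}$.

By (Y1), the eigenspace of $V_0$ embeds in the eigenspace of $V'=pV_0$ in $M'(\bs u^\circ)$. Here $\bs u^\circ$ is a list of the $K$ distinct numbers $w_j+i$, $0\le i<r$. It suffices to show that the latter eigenspace is one-dimensional.

\smallskip
\emph{Step 2. A smooth variety.}
Put
\[
Z=\Om^\circ_{\nu'}(\infty)\cap\bigcap_s\Om^\circ_{\la^{(s)}}(z_s).
\]
We have $V'\in Z$ by Lemma \ref{eig lem} and Proposition \ref{finite}. We claim that this intersection is transversal, and that $Z$ is irreducible of dimension $K$.

The cell $\Om^\circ_{\nu'}(\infty)$ is an affine space whose coordinates are the free coefficients of the reduced echelon basis $f_1,\dots,f_r$. All coefficients of $1,x,\dots,x^{m-1}$ are free. By interpolation, the affine map given by the values of $f_1,\dots,f_r$ on $\bigcup_sS_s$ is surjective.

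Consider the matrix of values on $S_s$, with columns numbered from $0$. The cell $\Om^\circ_{\la^{(s)}}(z_s)$ is defined by an open condition and by the requirement that the pivot columns of this matrix be $e_1(\la^{(s)}),\dots,e_{r-1}(\la^{(s)})$. Such matrices form a smooth irreducible variety of codimension $|\la^{(s)}|$. The strings are disjoint, so $Z$ is open in the preimage of the product of these varieties. The claim follows.

\smallskip
\emph{Step 3. For generic $\bs u$ there are $c'$ distinct eigenvalues on $M'(\bs u)$.}
Consider the map
\[
\pi(V)=W(V)\Big/\prod_sP_{\la^{(s)}}(x-z_s)
\]
from $Z$ to the $K$-dimensional space of monic polynomials of degree $K$. The cycle $\Om_{(1)}(u)$ is the hypersurface $W(V)(u)=0$. So by Proposition \ref{finite}, for generic $\bs u$ the scheme $X(\bs z,\bs u)$ is the fiber of $\pi$ over $\prod_i(x-u_i)$. Since $Z$ is smooth, this fiber is reduced for generic $\bs u$. It then has $c'$ points.

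Let $\Sigma$ be the set of eigenvalues on all $M'(\bs u)$ with $(\bs z,\bs u)$ separated. It is a constructible subset of $Z$ by Lemma \ref{eig lem}, and $\pi(\Sigma)$ is dense by \eqref{wr eig}. Since $Z$ is irreducible of dimension $K$, the complement of $\Sigma$ has dimension less than $K$. So it misses a generic fiber.

Thus, for generic $\bs u$, each $V\in X(\bs z,\bs u)$ is an eigenvalue on some $M'(\bs u')$. By \eqref{wr eig}, $\bs u'$ is a permutation of $\bs u$. By (Y2), $M'(\bs u')\simeq M'(\bs u)$. This proves the assertion.

\smallskip
\emph{Step 4. Freeness.}
The spaces $M'(\bs u)$ form a module $\mc M$ over $\mc O_{\nu'}[\bs u]$, which is free of rank $c'$ over $\C[\bs u]$. Put
\[
Y=\Big\{(V,\bs u)\in Z\times\C^K\ \Big|\ \pi(V)=\prod_i(x-u_i)\Big\}.
\]
By Step 3, a function vanishing on $Y$ acts by zero on $M'(\bs u)$ for generic $\bs u$. Hence it acts by zero on $\mc M$. So $\mc M$ is a coherent sheaf on the reduced closure of $Y$.

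The coordinates of $\bs u^\circ$ are distinct, so $Y\to Z$ is \'etale at $(V',\bs u^\circ)$. The local ring $R$ of $Y$ at this point is therefore regular of dimension $K$. The stalk of $\mc M$ is non-zero by Step 1, and the $K$ functions $u_i-u_i^\circ$ form a regular sequence on it. By the Auslander--Buchsbaum formula the stalk is free, say of rank $\rho$.

The generalized eigenspace of $V'$ in $M'(\bs u^\circ)$ is thus $\bar R^{\,\oplus\rho}$, where $\bar R=R/(\bs u-\bs u^\circ)$. In particular $\bar R$ is finite-dimensional, so every neighborhood of $(V',\bs u^\circ)$ in $Y$ dominates $\C^K$. Step 3 now gives $\rho=1$. The algebra $\bar R$ is an Artinian local complete intersection, so its socle is one-dimensional. This socle is the eigenspace of $V'$.
\end{proof}

\subsection{Real ramification points}

\begin{theorem}\label{real thm}
Let $h,z_1,\dots,z_n$ be real, and let the convex hulls of the strings $S_s$ be pairwise disjoint. Then the intersection $X(\bs z)$ is transversal and consists of $c$ real points.
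\end{theorem}
\begin{proof}
We use the deformed Shapovalov form of \cite[Section 7]{MTV1}. Let $(\ ,\ )$ be the tensor product of the Shapovalov forms, which is positive definite on the real part of $L(\bs z)$. The transpose of $T_{ab}(x)$ with respect to this form is $T^{op}_{ba}(x)$, the action given by the opposite coproduct.

Embed each factor of $L(\bs z)$ in a block of vector modules as in (Y1). By (Y2), the order of the blocks is reversed by a product of matrices $1+P/(u-u')$, where
\[
u=z_s-\kappa(\square),\qquad u'=z_t-\kappa(\square'),\qquad s\ne t.
\]
This product preserves $L(\bs z)$. Indeed, for two blocks it is a product of matrices $T(x)$ of the first block. Up to a scalar, it is also the inverse of a product of matrices $T(x)$ of the second block. We obtain an operator $\mc R(\bs z)$ on $L(\bs z)$, rational in $\bs z$ with real coefficients, such that
\[
\mc R(\bs z)\,T_{ab}(x)=T^{op}_{ab}(x)\,\mc R(\bs z).
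\]
The transpose of $\mc R(\bs z)$ satisfies the same relation and has the same value on the highest vector. By (Y3), $\mc R(\bs z)$ is symmetric for non-resonant $\bs z$, and hence wherever it is defined.

If $z_t<z_s$, our hypothesis gives $z_t<z_s-\la_1^{(s)}-r+2$. So $u-u'>1$ for all pairs of boxes, and $\mc R(\bs z)$ is defined and invertible. The hypothesis is preserved by $\bs z\mapsto\theta\bs z$ with $\theta\ge1$, and $\mc R(\theta\bs z)\to1$ as $\theta\to\infty$. Hence the form $(v,\mc R(\bs z)v')$ is positive definite.

With respect to this form, $T_{ab}(x)$ is adjoint to $T_{ba}(x)$. By (Y4) the transfer matrices are selfadjoint, so they are diagonalizable with real eigenvalues. By Lemma \ref{eig lem} and Proposition \ref{one dim}, they have $c$ distinct eigenvalues on $M(\bs z)$, all in $X(\bs z)$. These are real spaces, since they are the polynomial kernels of real operators. The scheme $X(\bs z)$ has length $c$, so it is reduced and has no other points.
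\end{proof}

\noindent{\bf Remark.}
The assumption $\la_r^{(s)}=0$ is not a restriction in Theorem \ref{real thm}. If $\la_r^{(s)}>0$, then all polynomials in $V$ vanish at the first $\la_r^{(s)}$ points of $S_s$. Dividing by this common factor does not affect the conditions at the other strings. If $\nu$ is the full rectangle, there is no condition at infinity. Passing to annihilators, we obtain the secant conjecture of \cite{GS} for all Schubert problems with flags secant along arithmetic progressions of a common step.

\subsection{The regular representation}

\begin{theorem}\label{algebra thm}
Let $\bs z\in\C^n$ be separated. Then the image of the Bethe algebra in $\operatorname{End}M(\bs z)$ is the algebra $\C[X(\bs z)]$ of functions on the scheme $X(\bs z)$, and $M(\bs z)$ is its regular representation. In particular, the eigenlines in $M(\bs z)$ are in bijection with the points of $X(\bs z)$.
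\end{theorem}
\begin{proof}
The schemes $X(\bs z)$ are the fibers of a closed subscheme of the product of $\Om^\circ_\nu(\infty)$ and the open set of separated $\bs z$. A function in the ideal of this subscheme acts by zero on $M(\bs z)$ for all $\bs z$ as in Theorem \ref{real thm}, because there the action is diagonalizable with eigenvalues in $X(\bs z)$. Such $\bs z$ are Zariski dense. Hence $M(\bs z)$ is a $\C[X(\bs z)]$-module for every separated $\bs z$.

By Proposition \ref{one dim}, its socle is multiplicity free. So it embeds in the injective module $\C[X(\bs z)]^*$. Both spaces have dimension $c$, so the embedding is an isomorphism. Finally, $X(\bs z)$ is a zero-dimensional intersection of smooth cells of complementary dimensions. It is therefore a local complete intersection, and $\C[X(\bs z)]^*\simeq\C[X(\bs z)]$.
\end{proof}

Thus the eigenvectors are present in the examples of Sections \ref{sl3 sec} and \ref{sl2m sec}, although no $h$-critical point corresponds to them.

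\section{The number of populations}\label{pop sec}

\subsection{The corrected conjecture}

\begin{theorem}\label{pop thm}
For all $N$, all weights and generic $\bs z$, the number of populations of type $\La_\infty$ equals the multiplicity of $L_{\La_\infty}$ in $L_{\La_1}\otimes\dots\otimes L_{\La_n}$.
\end{theorem}
\begin{proof}
The set of separated $\bs z$ for which $X(\bs z)$ has $c$ points is constructible. It is Zariski dense by Theorem \ref{real thm}. By Proposition \ref{corr}, it remains to show that for generic $\bs z$ every $V\in X(\bs z)$ has frame $\bs T$.

An $i$-dimensional subspace $E\subset V$ has orders at least $e_1(\la^{(s)}),\dots,e_i(\la^{(s)})$ at $z_s$. So $U_i$ divides $W(E)$ by Lemma \ref{div lem}. Call $\bs z$ \emph{bad} if, for some $V\in X(\bs z)$ and some $i$, all quotients $W(E)/U_i$ have a common root. The set of bad $\bs z$ is constructible.

Suppose that this set is dense. Then there is $\bs z^\circ$ with distinct coordinates such that $\bs z^\circ/\varepsilon$ is bad for a sequence $\varepsilon\to0$. After rescaling $x$, we get spaces $V^\varepsilon\in X(\bs z^\circ)$ for the step $\varepsilon h$, with common roots $w_\varepsilon$. We may assume that $i$ is fixed and that $V^\varepsilon$ converges to a space $V^0$.

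As $\varepsilon\to0$, the determinants of divided differences tend to the usual Wronskians $\operatorname{Wr}$. The flags tend to the flags defined by orders of vanishing, and $U_i$ tends to $U_i^0=\prod_s(x-z_s^\circ)^{|\la^{(s)}[i]|}$. The degree count of Proposition \ref{finite} applies in the limit. So $V^0$ has degrees $e_j(\nu)$, it has orders of vanishing exactly $e_j(\la^{(s)})$ at $z_s^\circ$, and $\operatorname{Wr}(V^0)$ has no other roots.

The monic polynomials $W(V_i^\varepsilon)/U_i$ have degree $l_i$ and converge. So the $w_\varepsilon$ are bounded and have a limit point $w$. Every $i$-dimensional $E\subset V^0$ is a limit of subspaces of $V^\varepsilon$. Hence $w$ is a root of $\operatorname{Wr}(E)/U_i^0$ for every $E$.

Now let $E$ be spanned by elements of $V^0$ with the $i$ lowest orders of vanishing at $w$. If $w=z_s^\circ$, then $\operatorname{Wr}(E)$ vanishes at $w$ to order exactly $|\la^{(s)}[i]|$. Otherwise $\operatorname{Wr}(E)(w)\ne0$. In both cases we have a contradiction.
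\end{proof}

\subsection{The range of the original conjecture}

\begin{theorem}
Conjecture \ref{the conj} holds for all $n$ and all weights of $sl_{N+1}$ if and only if $N=1$.
\end{theorem}
\begin{proof}
For $N\ge2$ apply Corollary \ref{all N}. The case $N=1$ is known, cf.\ \cite{TV}, and we recall a short argument. Subtract $1$ from both sides of \eqref{bethe}, divide by $h$ and let $h\to0$. The result is the system
\[
\sum_s\frac{\La_s^{(1)}}{t_j-z_s}-\sum_{k\ne j}\frac{2}{t_j-t_k}=0,\qquad j=1,\dots,l_1.
\]
By \cite{SV}, for dominant $\La_\infty$ and generic $\bs z$ it has $c$ orbits of solutions, all with non-zero Jacobian. They deform to $c$ distinct $h$-critical points for small $h$. After rescaling, for fixed $h$ there are at least $c$ critical points for $\bs z$ in a non-empty Euclidean open set. Since this condition is constructible, it holds for generic $\bs z$. The opposite inequality follows from Propositions \ref{finite} and \ref{corr}.
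\end{proof}

\section*{Appendix A: two adjoint representations of $sl_3$}

Consider Theorem \ref{sl3 thm} with $k=2$, $h=1$, $z_1=0$ and $z_2=a\notin\Z$. Then $\bs l=(2,2)$ and $T_1(x)=x(x-a)$. Put $t=(a+1)/2$. The unique point of $X(\bs z)$ is spanned by
\[
y=(x-t)(x-t-1),\qquad g=x(x-1)(x-t-1),\qquad (x)_4 .
\]
Indeed,
\begin{gather*}
(a-2)(x-a)_4-2a\,(x)_2(x-a)_2+(a+2)(x)_4=4a(a^2-4)\,y,\\
(x)_4-(x)_2(x-a)_2=2(a-2)\,g.
\end{gather*}
We also have
\[
y(x+1)g(x)-y(x)g(x+1)=-T_1(x)\,y(x).
\]
So the only candidate for an $h$-critical point is $y_1=y_2=(x-t)(x-t-1)$. At its roots, each of the four equations \eqref{bethe} has a vanishing numerator and a vanishing denominator.

Clearing the denominators does not repair the conjecture. The pair $y_1=y_2=(x-t)(x-t-1)$ satisfies the cleared equations for every $t\in\C$, so the number of solutions becomes infinite.

\end{document}
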